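\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Dop}{\mathcal{D}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{A sound bound at all temperatures from higher-dimensional holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an energetically stable holographic plasma at zero chemical potential has $v_s^2\le 1/3$ at every temperature.  The proof applies to smooth static black branes of two-derivative gravity with scalars and fluxes, including ten- and eleven-dimensional supergravity.  It requires no consistent truncation and no symmetry of the extra dimensions.  Energetic stability means that no nearby initial data have lower energy at the same entropy.  Equality holds only when the dual is a warped product of AdS-Schwarzschild with a compact space.  We also show that the equilibrium pressure is a convex function of $T^4$, even across phase transitions.  This establishes the sound bound conjectured by Cherman, Cohen and Nellore for this class of duals, and removes its restriction to high temperatures.
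\end{abstract}

\maketitle

{\it Introduction.}  Gauge/gravity duality~\cite{GaugeGravity} encodes the equation of state of a strongly coupled plasma in a family of black branes.  Properties shared by all such families are of special interest, because they do not depend on the choice of a model.  One candidate concerns the speed of sound $v_s$.  Cherman, Cohen and Nellore~\cite{CCN}, and independently Hohler and Stephanov~\cite{HS}, showed that $v_s^2$ approaches $1/3$ from below at high temperature when the dual is five-dimensional gravity with one scalar.  The calculation was extended to several scalars in Ref.~\cite{CN}.  Ref.~\cite{CCN} conjectured that the high-temperature bound holds for every energetically stable four-dimensional theory with a gravity dual at zero chemical potential, and suggested that it might persist at lower temperatures.

Later work showed that the qualifications matter.  The bound fails at nonzero density~\cite{FiniteDensity}, and there are neutral black branes that exceed it~\cite{BuchelPagnutti,Anabalon}.  In the positive direction, Yang and Yuan~\cite{YangYuan} obtained the bound at all temperatures for geometries with a prescribed warp factor.  Their reconstructed scalar potential depends on the position of the horizon, so the argument does not apply to a fixed action.  More recently, the null energy condition has been used to bound $s/T^3$, where $s$ is the entropy density, in Einstein-scalar models~\cite{EntropyBound}.  The sound bound itself is still treated as a conjecture~\cite{BarbosaFichet}.

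These general arguments all concern geometries that depend on a single radial coordinate.  String duals have five or six further dimensions, and their black branes can vary along them, as in the hot Polchinski-Strassler plasma~\cite{Bena}.  Unless the solution lies in a consistent truncation, it excites an infinite tower of Kaluza-Klein fields, including massive gravitons.  It is then governed by partial differential equations, and results for Einstein-scalar models do not apply.

In this paper we prove the bound directly in the higher-dimensional theory, at any temperature.  We first derive a sharp pointwise estimate on the redshift outside the horizon.  We then construct an exact deformation of the black brane's initial data.  The estimate shows that the deformed data have at least the entropy that a conformal equation of state would assign to their energy.  A stable branch of black branes must do at least as well, and this is the sound bound.

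{\it Warped black branes.}  Let the field theory have $n\ge1$ spatial dimensions, and set
\be
\gamma=\frac{n}{n+1}\;.
\ee
The case of main interest is $n=3$.  At zero chemical potential the energy density obeys $d\epsilon=T\,ds$, the pressure is $p=Ts-\epsilon$, and $v_s^2=d\log T/d\log s$.

The bulk has any dimension $D\ge n+2$.  Its Einstein-frame action is
\begin{align}
S=\frac{1}{16\pi G}\int &\Big[R-\tfrac12\mathcal{G}_{IJ}(\phi)\,\partial\phi^I\!\cdot\partial\phi^J-V(\phi)\nonumber\\
&-\tfrac12 M_{AB}(\phi)\,F^A\!\cdot F^B\Big]+S_{\rm CS}\;.
\label{action}
\end{align}
The $F^A$ are field strengths of any rank, $\mathcal{G}_{IJ}$ and $M_{AB}$ are positive definite, and $V$ is arbitrary.  We allow Chern-Simons terms, the modified Bianchi identities that accompany them, and self-duality conditions.  The bosonic sectors of type IIA, type IIB and eleven-dimensional supergravity are of this form, as is the model of Ref.~\cite{CCN}.

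We consider static black branes
\be
\label{metric}
ds^2=W^2\left(-z^2dt^2+d\vec x^{\,2}\right)+g_{ij}\,dy^idy^j\;.
\ee
Here $g$ is a metric on a connected manifold $Y$ that contains the radial direction and all the extra dimensions, and $W>0$ and $z$ are functions on $Y$.  Derivatives and norms refer to $g$.  We make three assumptions.

(i) The solution is smooth, and $z>0$ except on the compact boundary $\Hor$ of $Y$, where $z=0$.  This boundary is a regular bifurcate horizon with surface gravity $\kappa=W|\nabla z|=2\pi T>0$.  It may have any topology and several components, all at the same temperature.

(ii) At infinity in $Y$, $z\to1$ and $W|\nabla z|\to0$.  This covers asymptotically AdS solutions, for which $W|\nabla z|\sim W^{-n}$, and also nonconformal asymptotics such as D-brane throats.

(iii) There are no charge densities.  The scalars depend only on $y$, and each field strength has the form $F'+\mathrm{vol}\wedge F''$, where $\mathrm{vol}$ is the volume form of the $(t,\vec x)$ directions and $F'$, $F''$ are forms on $Y$.

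The entropy density is $s=A/4G$, with $A=\int_\Hor W^n$.  We take $\vec x$ to range over a torus and quote extensive quantities per unit coordinate volume.

To define stability, continue the slice $t=0$ through the horizon into the second exterior, so that $z$ is odd and takes both signs.  Consider solutions of the constraint equations on this slice that have zero extrinsic curvature and the same sources as the brane at the boundary $z\to1$.  Such data have an energy density $\epsilon'$, given by the Hamiltonian at that boundary.  They also have an entropy density $s'$, given by $1/4G$ times the infimum of the areas of surfaces separating the two exteriors.  Suppose that the brane lies on a smooth branch of solutions with fixed sources and equation of state $\epsilon_{\rm br}(s)$.  We call it {\it energetically stable} if
\be
\label{stable}
\epsilon'\ge\epsilon_{\rm br}(s')
\ee
along every smooth family of such data through the brane, sufficiently close to the brane.

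Eq.~(\ref{stable}) is the local Penrose inequality, a standard test of black hole stability~\cite{FMR}.  For asymptotically flat vacuum black holes, Hollands and Wald showed that its second-order form is equivalent to positivity of the canonical energy~\cite{HW}.  In the dual theory, $s'$ is the von Neumann entropy density~\cite{RT}, and the thermal state maximizes this at fixed energy.  The holographic dictionary therefore requires Eq.~(\ref{stable}) of the true equilibrium phase~\cite{EH}.  The local condition also allows metastable phases.

We can now state the result.  Define
\be
\label{Qdef}
Q=\left(W|\nabla z|/\kappa\right)^{1/\gamma}.
\ee
This function is even in $z$ and equals $1$ on $\Hor$, so $Q=1-c\,z^2+\mathcal{O}(z^4)$ for some function $c$ on $\Hor$.  Let $c_*$ be the minimum of $c$.  {\it Every energetically stable black brane satisfying (i)--(iii) obeys}
\be
\label{main}
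v_s^2\;\le\;\frac1n-\frac{n+1}{2n}\left(1-\frac1{c_*}\right)\;\le\;\frac1n\;.
\ee
{\it Moreover, $c_*>1$, and hence $v_s^2<1/n$, unless the metric is}
\be
\label{AdSS}
ds^2=w^2\left[r^2\left(-z^2dt^2+d\vec x^{\,2}\right)+\frac{dr^2}{r^2z^2}\right]+ds_X^2\;,
\ee
{\it where $z^2=1-(r_h/r)^{n+1}$, $X$ is compact, and $w$ is a function on $X$.}

The derivation rests on two facts, both proved in the appendix.  Neither assumes stability.  The first is the estimate
\be
\label{estimate}
Q\le1-z^2\quad\text{everywhere}.
\ee
Either it is saturated identically and the metric is Eq.~(\ref{AdSS}), or it is strict off the horizon and $c_*>1$.

The second fact concerns the following deformation.  For $\lambda>0$, keep $g$ and the matter data fixed, and replace $W$ by
\be
\label{family}
W_\lambda=W\,\Omega^{2/(n+1)},\qquad \Omega=\frac{1+z}{2}+\lambda\,\frac{1-z}{2}\;.
\ee
The new data solve the constraints exactly, with unchanged sources.  For every $\lambda>0$ their energy and entropy densities satisfy
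\be
\label{ES}
\epsilon_\lambda=\epsilon+\gamma\,Ts\,(\lambda-1)\;,\qquad s_\lambda\ge\lambda^\gamma s\;.
\ee
As $\lambda\to1$ we have $s_\lambda\to s$, and more precisely
\be
\label{refined}
\Big(\frac{s_\lambda}{s}\Big)^{1/\gamma}\ge\lambda+\Big[1-\frac1{c_*}+o(1)\Big]\frac{(\lambda-1)^2}{4}\;.
\ee
These lower bounds hold for every separating surface, so one could equally define $s'$ using the apparent horizon.

To obtain Eq.~(\ref{main}), parametrize the branch by $\sigma=(s'/s)^{1/\gamma}-1$.  Since $\epsilon_{\rm br}'=T$ and $\epsilon_{\rm br}''=v_s^2T/s$,
\be
\label{branch}
\epsilon_{\rm br}=\epsilon+\gamma\,Ts\Big[\sigma+\frac\gamma2\Big(v_s^2-\frac1n\Big)\sigma^2+o(\sigma^2)\Big].
\ee
Stability requires $\epsilon_{\rm br}(s_\lambda)\le\epsilon_\lambda$.  The function $\epsilon_{\rm br}$ is increasing, so we may replace $s_\lambda$ by its lower bound in Eq.~(\ref{refined}).  The terms linear in $\lambda-1$ cancel, and the quadratic terms give
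\be
\frac14\Big(1-\frac1{c_*}\Big)+\frac\gamma2\Big(v_s^2-\frac1n\Big)\le0\;.
\ee
Together with $c_*\ge1$, this is Eq.~(\ref{main}).

{\it Comparison with known models.}  The near-extremal D$n$-branes with $1\le n\le4$~\cite{IMSY} provide a check.  They have $1-z^2\propto r^{n-7}$ and $W|\nabla z|\propto r^{(n-9)/2}$, so that $Q=(1-z^2)^c$ with
\be
c=1+\frac{(n-3)^2}{2n(7-n)}\;.
\ee
Eq.~(\ref{estimate}) holds, and is saturated only by D3-branes.  The known value $v_s^2=(5-n)/(9-n)$ lies below $1/n$ by $(n-3)^2/[n(9-n)]$, which is twice the minimum allowed by Eq.~(\ref{main}).

The neutral branes of Refs.~\cite{BuchelPagnutti,Anabalon} that exceed the conformal value satisfy (i)--(iii).  They must therefore violate Eq.~(\ref{stable}), and Eq.~(\ref{family}) exhibits arbitrarily close data with the same energy and more entropy.  The mixed boundary conditions of Ref.~\cite{Anabalon} do not affect this conclusion.  The scalar is unchanged and $W$ changes only at relative order $r^{-4}$, so both asymptotic coefficients of the scalar are preserved.

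The earlier high-temperature results can be generalized without assuming stability.  Suppose that
\be
\label{UV}
g\simeq w^2\,\frac{dr^2}{r^2}+ds_X^2\;,\qquad W\simeq w\,r
\ee
at large $r$, with relative corrections that tend to zero.  This is the behavior of a conformal field theory deformed by relevant operators.  We show in the appendix that
\be
\label{sUV}
s\le s_{\rm AdS}(T)\equiv\frac1{4G}\Big(\frac{4\pi T}{n+1}\Big)^{n}\int_Xw^n\;,
\ee
where the right side is the entropy density of Eq.~(\ref{AdSS}).  This extends the Einstein-scalar inequality of Ref.~\cite{EntropyBound} to arbitrary extra dimensions.  Now take a branch on which $s/s_{\rm AdS}\to1$ as $T\to\infty$.  We have
\be
\frac{d\log(s/s_{\rm AdS})}{d\log T}=\frac{1}{v_s^2}-n\;.
\ee
If $v_s^2$ approached $1/n$ from above, then $s/s_{\rm AdS}$ would decrease to $1$, contradicting Eq.~(\ref{sUV}).  Thus whenever $v_s^2$ has a high-temperature expansion with a nonzero leading correction, that correction is negative.  For one scalar this is the sign found in Refs.~\cite{CCN,HS}.

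{\it Scope of the sound bound.}  Because Eq.~(\ref{ES}) holds for all $\lambda$, it also relates widely separated temperatures.  Let $p_{\rm eq}(T')$ be the true equilibrium pressure.  We assume the global counterpart of Eq.~(\ref{stable}), namely $p_{\rm eq}(T')\ge T's'-\epsilon'$ for all the data described above.  This is the Gibbs variational principle, with the entropy given by the holographic formula.  Choosing $\lambda=(T'/T)^{n+1}$ in Eq.~(\ref{ES}) yields
\be
\label{convex}
p_{\rm eq}(T')\ge p+\frac{Ts}{n+1}\left[\Big(\frac{T'}{T}\Big)^{n+1}-1\right].
\ee
If the brane is the equilibrium phase at $T$, the right side is a supporting line for $p_{\rm eq}$ as a function of $T'^{\,n+1}$.  Hence $p_{\rm eq}$ is convex in $T^{n+1}$ on any interval in which the equilibrium phases satisfy (i)--(iii).  Adding Eq.~(\ref{convex}) for two such phases gives
\be
\frac{s_1}{T_1^n}\le\frac{s_2}{T_2^n}\qquad\text{for }T_1<T_2\;,
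\ee
whatever transitions occur in between.  The effective number of degrees of freedom therefore never decreases with temperature.  Ref.~\cite{CCN} identified this monotonicity as the step missing between the conjecture of Ref.~\cite{ACS} and the sound bound.

The case of equality in Eq.~(\ref{main}) has a further consequence.  In a conformal field theory, scale invariance gives $v_s^2=1/n$ on every branch.  Every energetically stable brane in our class then has the metric Eq.~(\ref{AdSS}), and the appendix shows that its scalars do not depend on $r$.  This excludes energetically stable ``conformal order'' supported by such hair.  Buchel constructed ordered phases of this kind and found them to be unstable in particular models~\cite{Buchel}.

The assumptions show where the bound can fail.  A charge density violates (iii) and invalidates Eq.~(\ref{harmonic}) below, consistent with the counterexamples of Ref.~\cite{FiniteDensity}.  We have not treated higher-derivative corrections or the singularities of localized branes and orientifolds.  Finally, Eq.~(\ref{stable}) compares the brane with nearby initial data, and not only with other static solutions.  We have not proved that its violation leads to exponential growth in time.

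{\it Conclusions.}  For smooth, static, neutral black branes in two-derivative supergravity, energetic stability implies $v_s^2\le1/3$ at all temperatures, however the solution depends on the extra dimensions.  Only warped AdS-Schwarzschild attains the bound.  The proof uses three properties of the matter: its stress tensor is boost invariant along the brane, it obeys the null energy condition, and its energy density is independent of $W$.  A natural next step is to extend the maximum principle below to solutions with localized brane sources.

{\it Appendix.}  We first prove Eq.~(\ref{estimate}).  The method of comparing the gradient of a harmonic function with its value in a model geometry is familiar from Refs.~\cite{Colding,AM}.  Weighted curvature bounds for warped compactifications were developed in Ref.~\cite{DeLuca}.  When $D=n+2$, one has $c=(n+1)/(2nv_B^2)$ with $v_B$ the butterfly velocity, and $c\ge1$ reduces to a bound of Mezei~\cite{Mezei}.

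Write $N=Wz$ and $b=\log W$, and let $\mathrm{Ric}$ be the Ricci tensor of $g$.  The spacetime Ricci tensor has components
\begin{align}
R^t{}_t&=-\frac{\nabla\cdot(W^n\nabla N)}{NW^n}\;,\nonumber\\
R^x{}_x&=-\frac{\nabla\cdot(NW^{n}\nabla b)}{NW^n}\quad\text{(no sum)},\nonumber\\
R_{ij}&=\mathrm{Ric}_{ij}-\frac{\nabla_i\nabla_jN}{N}-n\frac{\nabla_i\nabla_jW}{W}\;.
\label{ricci}
\end{align}
By (iii), the stress tensor is invariant under local boosts along $\vec x$, so $R^t{}_t=R^x{}_x$.  This says that
\be
\label{harmonic}
\Dop z=0\;,\qquad \Dop f\equiv W^{-(n+1)}\nabla\cdot(W^{n+1}\nabla f)\;.
\ee
The maximum principle and (ii) give $0<z<1$ in the interior of $Y$.  Also, the flux through any closed surface $\Sigma$ homologous to $\Hor$ is
\be
\label{flux}
\int_\Sigma W^{n+1}\,\nabla z\cdot d\Sigma=\kappa A\;.
\ee

Work at an interior point where $q=|\nabla z|\ne0$.  Let $\nu=\nabla z/q$, let a subscript $\nu$ denote a component along it, and let $K$ be the second fundamental form of the level set of $z$ in $Y$.  Let $k=N^{-1}\partial_t+\nu$, which is null.  The quantity
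\be
R_{kk}=R_{\nu\nu}-R^t{}_t
\ee
is nonnegative.  Indeed, the Einstein equations express it as a sum of squares of $k\cdot\partial\phi^I$ and $\iota_kF^A$.  Using $R^t{}_t=R^x{}_x=-\Dop b-qb_\nu/z$ and $\nabla_\nu\nabla_\nu z=q_\nu$, Eq.~(\ref{ricci}) gives
\begin{align}
&\big[\mathrm{Ric}-(n+1)\nabla\nabla b\big]_{\nu\nu}\nonumber\\
&\quad=R_{kk}-\Dop b+(n+1)b_\nu^2+\frac{q_\nu+qb_\nu}{z}\;.
\label{BE}
\end{align}
Since $\Dop z=0$, the weighted Bochner formula reads
\be
\tfrac12\Dop q^2=|\nabla\nabla z|^2+q^2\big[\mathrm{Ric}-(n+1)\nabla\nabla b\big]_{\nu\nu}\;.
\ee
Decomposing the Hessian along $\nu$ and the level set gives $|\nabla\nabla z|^2=2|\nabla q|^2-q_\nu^2+q^2|K|^2$.  Therefore
\be
\label{logq}
\Dop\log q=|K|^2-\frac{q_\nu^2}{q^2}+\big[\mathrm{Ric}-(n+1)\nabla\nabla b\big]_{\nu\nu}\;.
\ee

Now set $u=\log(Wq/\kappa)$ and $\Lop=\Dop-z^{-1}\nabla z\cdot\nabla$.  Eqs.~(\ref{BE}) and (\ref{logq}) combine into
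\be
\Lop u=R_{kk}+|K|^2-u_\nu^2+2u_\nu b_\nu+nb_\nu^2\;.
\ee
Eq.~(\ref{harmonic}) can be written as
\be
\label{trK}
u_\nu+nb_\nu=-\tr K\;,
\ee
which turns the last three terms into $(\tr K)^2/n-u_\nu^2/\gamma$.  For $Q=e^{u/\gamma}$ we obtain
\be
\label{identity}
\frac{\gamma\,\Lop Q}{Q}=R_{kk}+|K|^2+\frac{(\tr K)^2}{n}+\frac{|\nabla^{\top}u|^2}{\gamma}\ge0\;,
\ee
where $\nabla^\top$ is the gradient along the level set.  In addition, $\Lop z^2=2z\,\Dop z=0$.

Consider $P=Q-(1-z^2)$.  It is continuous, vanishes on $\Hor$, tends to zero at infinity, and obeys $\Lop P\ge0$ wherever $q\ne0$.  Suppose that $P\ge0$ at some interior point.  Then $P$ attains a nonnegative maximum in the interior.  At any interior maximum, $Q\ge1-z^2>0$, so $q\ne0$ nearby, and the strong maximum principle makes $P$ locally constant.  The set of interior maxima is thus open and closed.  Hence $P$ is constant, and so vanishes.  We conclude that either $P\equiv0$ or $P<0$ throughout the interior, which proves Eq.~(\ref{estimate}).

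If $P<0$, choose $z_0>0$ so small that $q\ne0$ on the compact collar $z\le z_0$.  Choose $\eta>0$ such that $P+\eta z^2\le0$ at $z=z_0$.  This function vanishes on $\Hor$ and obeys $\Lop(P+\eta z^2)\ge0$, so it is nonpositive on the whole collar.  Hence $c_*\ge1+\eta$.

If $P\equiv0$, then $q\ne0$ everywhere and every term in Eq.~(\ref{identity}) vanishes.  From $K=0$ we get $g=dz^2/q^2+ds_X^2$, with $X=\Hor$ and $ds_X^2$ independent of $z$.  By Eq.~(\ref{trK}), $W^{n+1}q$ is independent of $z$.  Since $Wq=\kappa(1-z^2)^\gamma$, it follows that $W=w\,r$ for a function $w$ on $X$, where
\be
r=r_h\,(1-z^2)^{-1/(n+1)},\qquad r_h=\frac{2\kappa}{n+1}\;.
\ee
Then $dz/q=w\,dr/(rz)$, which gives Eq.~(\ref{AdSS}).  Finally, $R_{kk}=0$ implies $\partial_r\phi^I=0$.

We turn to the data in Eq.~(\ref{family}).  On the two-sided slice, $|z|<1$ and so $\Omega>0$.  The matter data are the scalars, their vanishing momenta, and the pullbacks of $F^A$ and $*F^A$ to the slice.  By (iii), these pullbacks are forms on $Y$ with no legs along $\vec x$.  We hold all of them fixed.  The Gauss and Bianchi constraints relate these forms and the scalars without reference to the metric, so they still hold.  The momentum density remains zero, because the electric fields have legs along $\vec x$ and the magnetic fields do not.  The energy density involves only norms taken with $g$, so it is unchanged.

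It remains to check that the scalar curvature of the slice is unchanged.  With $\psi=W^{(n+1)/2}$, it equals
\be
R[g]-4\gamma\,\frac{\nabla^2\psi}{\psi}\;.
\ee
The Hamiltonian constraint is thus linear in $\psi$, a standard property of warped products (see, e.g., Ref.~\cite{Douglas}).  Our deformation sends $\psi$ to $\psi\Omega$, and so adds $\Dop\Omega/\Omega$ to $\nabla^2\psi/\psi$.  This vanishes by Eq.~(\ref{harmonic}), since $\Omega$ is linear in $z$.

As $z\to1$, the only change in the data is $W_\lambda/W-1=\mathcal{O}(1-z)$.  This is the order at which $-g_{tt}$ and $g_{xx}$ differ in the original brane.  It is the falloff of the stress tensor, so the deformation changes the state and leaves the sources fixed.  At the second boundary, $W_\lambda/W$ tends to a constant, which only rescales $\vec x$ there.

The variation of the energy is the Hamiltonian surface term~\cite{Hamiltonian}.  Its matter part vanishes because the matter data do not vary.  Let $h_{ab}$ be the $\lambda$-derivative of the slice metric, $h$ its trace, and $D_a$ the connection on the slice.  Then $16\pi G\,d\epsilon_\lambda/d\lambda$ is the limit at infinity of
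\be
\oint\big[N(D^bh_{ab}-D_ah)+hD_aN-h_{ab}D^bN\big]\nu^a\;.
\ee
Here $h_{ab}$ is $2\omega$ times the metric along $\vec x$, with
\be
\omega=\partial_\lambda\log W_\lambda=\frac{1-z}{(n+1)\,\Omega}\;.
\ee
The integrand is $2n\,[\omega N_\nu-N\omega\,\partial_\nu\log W_\lambda-N\omega_\nu]$, and the area element contains the factor $W_\lambda^n$.  On a regular level set of $z$, Eq.~(\ref{flux}) evaluates the integral as
\be
2n\,\kappa A\,\Omega^{2\gamma}\left[\omega\Big(1-\frac{2z}{n+1}\frac{d\log\Omega}{dz}\Big)-z\frac{d\omega}{dz}\right].
\ee
As $z\to1$ this tends to $2\gamma\kappa A$.  Since $Ts=\kappa A/8\pi G$, we find $d\epsilon_\lambda/d\lambda=\gamma Ts$, which is the first part of Eq.~(\ref{ES}).

To bound the entropy we use a flow, or ``bit thread'' configuration~\cite{FH}.  For a constant $\Lambda>0$, define
\be
J=\frac{\Lambda^\gamma}{\kappa}\,\frac{W^{n+1}}{W_\lambda^{\,n}}\,\nabla z\;,\qquad
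|J|=\Big(\frac{\Lambda Q}{\Omega^2}\Big)^{\gamma}.
\ee
This vector field is divergence free on the deformed slice.  Its flux through any separating surface, whether or not that surface is invariant along $\vec x$, is $\Lambda^\gamma A$.  If $\Omega^2\ge\Lambda Q$ everywhere, then $|J|\le1$, so every such surface has area at least $\Lambda^\gamma A$ and $s_\lambda\ge\Lambda^\gamma s$.

Write $\Omega=\alpha-\beta z$, with $\alpha=(\lambda+1)/2$ and $\beta=(\lambda-1)/2$.  For any constant $c_0>0$,
\be
\label{square}
\Omega^2=\Big(\alpha^2-\frac{\beta^2}{c_0}\Big)(1-c_0z^2)+\frac{(c_0\alpha z-\beta)^2}{c_0}\;.
\ee
Taking $c_0=1$ and using Eq.~(\ref{estimate}) gives $\Omega^2\ge\lambda Q$.  This proves the second part of Eq.~(\ref{ES}).  The surface $z=0$ shows that $s_\lambda\le\alpha^{2\gamma}s$, so $s_\lambda\to s$ as $\lambda\to1$.

If $c_*=1$, Eq.~(\ref{refined}) is already proved.  Otherwise, take $1<c_0<c_*$ and set
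\be
\Lambda=\alpha^2-\frac{\beta^2}{c_0}=\lambda+\Big(1-\frac1{c_0}\Big)\beta^2\;.
\ee
There is a collar $|z|\le z_1$ on which $Q\le1-c_0z^2$, and there Eq.~(\ref{square}) gives $\Omega^2\ge\Lambda Q$.  Outside the collar we use $\Omega^2\ge\lambda Q+(\alpha z-\beta)^2$.  For $\lambda$ near $1$, the last term is at least $z_1^2/4$, which exceeds $(\Lambda-\lambda)Q$.  Hence $\Omega^2\ge\Lambda Q$ everywhere, and letting $c_0\to c_*$ yields Eq.~(\ref{refined}).

Lastly, we derive Eq.~(\ref{sUV}).  With the asymptotics of Eq.~(\ref{UV}), Eq.~(\ref{estimate}) implies
\be
\left|\partial_r(1-z^2)^{1/(n+1)}\right|\le\frac{2\kappa+o(1)}{(n+1)\,r^2}\;.
\ee
Integrating inward from infinity gives $(1-z^2)^{1/(n+1)}\le[2\kappa+o(1)]/[(n+1)r]$.  Applying Eqs.~(\ref{flux}) and (\ref{estimate}) on a surface of constant $r$, we find
\be
A\le\int_{r}W^n(1-z^2)^\gamma\le\Big(\frac{2\kappa}{n+1}\Big)^n\int_Xw^n+o(1)\;.
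\ee
The limit $r\to\infty$ is Eq.~(\ref{sUV}).

\end{document}
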